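# Generic Absoluteness at Every Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchino, Gappo and Parente proved that $\mathcal H(\kappa)$ is $\Sigma_2$-absolute for $\mathcal P$-generic extensions satisfying the Bounded Forcing Axiom. They assumed either a fragment of the Recurrence Axiom or a tightly $\mathcal P$-Laver-generically huge cardinal. We extend their theorem to every level of the Lévy hierarchy, with a weaker hypothesis already at level $\Sigma_2$. In particular, the full Maximality Principle makes the theory of $\mathcal H(\kappa)$, with parameters, invariant under all posets in $\mathcal P$ that preserve the principle.

For proper and semiproper posets our theorem is optimal at each level, and the principle that characterizes $\Sigma_n$-absoluteness is equiconsistent with a regular $\Sigma_{n+1}$-correct cardinal. At level $\Sigma_2$, Laver-generic supercompactness suffices, without tightness. Finally, for these and some other classes, a tightly Laver-generically superhuge cardinal is consistent with the Ground Axiom. This answers a question of the same authors.

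## 1. Introduction and preliminaries

Our notation follows [Je] and [FGP]. We work in ZFC. All classes are definable, and talk of generic filters abbreviates statements about the forcing relation.

Viale [Vi] showed that $\mathsf{MM}^{++}$ and a proper class of Woodin cardinals imply $\mathcal H(\aleph_2)^V\prec_{\Sigma_2}\mathcal H(\aleph_2)^{V[G]}$ whenever $G$ is generic for a stationary preserving poset that forces Bounded Martin's Maximum. Fuchino, Gappo and Parente obtained this conclusion for general classes of posets. For $\Sigma_2$-definable classes, which include the usual ones, their main result reads as follows.

**Theorem 1.1** ([FGP, Theorems 4.1 and 5.7]). *Let $\mathcal P$ be a $\Sigma_2$-definable iterable class of posets and $\kappa$ an uncountable cardinal. Assume one of the following.*

*(a) $(\mathcal P,\mathcal H(\kappa))_\Gamma$-$\mathsf{RcA}^+$ holds, where $\Gamma$ consists of the conjunctions of a $\Sigma_2$-formula with a $\Pi_2$-formula.*

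*(b) $\mathsf{BFA}_{<\kappa}(\mathcal P)$ holds and $\kappa$ is tightly $\mathcal P$-Laver-generically huge.*

*If $\mathbb P\in\mathcal P$ forces $\mathsf{BFA}_{<\kappa}(\mathcal P)$ and $G$ is $(V,\mathbb P)$-generic, then $\mathcal H(\mu^+)^V\prec_{\Sigma_2}\mathcal H(\mu^+)^{V[G]}$ for all infinite $\mu<\kappa$.*

The version for $\mathcal H(\kappa)$ follows by taking unions. Fuchino [Fu] later derived the same conclusion from tight Laver-generic extendibility.

We recall the notions involved, leaving Laver-genericity to Section 4. A class $\mathcal P$ of posets is *iterable* if, provably in ZFC, it contains the trivial poset and is closed under forcing equivalence, restriction to a condition, and two-step iteration. From now on $\mathcal P$ is such a class. A *$\mathcal P$-extension* is a generic extension by a member of $\mathcal P$.

We write $\Diamond\varphi$ if some $\mathbb P\in\mathcal P$ forces $\varphi$, and $\Box\varphi$ if all do. These operators are dual, and $\Box\varphi$ implies both $\varphi$ and $\Box\Box\varphi$. For a set $\Gamma$ of formulas and a set $A$ of parameters, we have the Maximality Principle [SV, Ha] and the Recurrence Axiom [FU]:

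- $\mathsf{MP}(\mathcal P,A)_\Gamma$: for $\varphi\in\Gamma$ and $\bar a\in A$, if $\Diamond\Box\varphi(\bar a)$, then $\varphi(\bar a)$.
- $(\mathcal P,A)_\Gamma$-$\mathsf{RcA}^+$: for $\varphi\in\Gamma$ and $\bar a\in A$, if $\Diamond\varphi(\bar a)$, then $V$ is a $\mathcal P$-extension of an inner model that contains $\bar a$ and satisfies $\varphi(\bar a)$.

Throughout, $\mathcal H$ stands for $\mathcal H(\mu^+)$, where the infinite ordinal $\mu$ is a fixed parameter. If $\mathcal P$ consists of ccc posets, $\mathcal H$ may also stand for $\mathcal H(2^{\aleph_0})$. It is always computed in the model at hand. We use three facts about it:

- $\mathcal H\prec_{\Sigma_1}V$, by Lévy's theorem.
- $\mathcal H$ can only grow in $\mathcal P$-extensions.
- "$h=\mathcal H$" is $\Delta_2$.

Complexity is measured up to equivalence in ZFC.

We write $\mathsf{MP}_\Gamma$ and $\mathsf{RcA}^+_\Gamma$ for the two principles with $A=\mathcal H$, and $\mathsf{MP}$ if $\Gamma$ contains all formulas. If $\mathcal H=\mathcal H(\theta)$, then $\mathsf{BFA}$ denotes the Bounded Forcing Axiom $\mathsf{BFA}_{<\theta}(\mathcal P)$. By Bagaria's theorem ([Ba], see [FGP, Theorem 1.2]), $\mathsf{BFA}$ holds if and only if $\Diamond\varphi(\bar a)$ implies $\varphi(\bar a)$ for all $\Sigma_1$-formulas $\varphi$ and all $\bar a\in\mathcal H$. Thus it is equivalent to $\mathsf{MP}_{\Sigma_1}$.

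Put
$$\Gamma_1=\Sigma_1,\qquad \Gamma_2=\Delta_2,\qquad \Gamma_n=\Sigma_{n-1}\quad(n\ge3).$$

**Theorem 1.2** (Main Theorem). *Let $\mathbb P\in\mathcal P$ and let $G$ be $(V,\mathbb P)$-generic.*

*(1) Let $n\ge2$, and if $n\ge3$ assume that $\mathcal P$ is $\Sigma_2$-definable. If $V\models\mathsf{MP}_{\Gamma_n}$ and $V[G]\models\mathsf{MP}_{\Gamma_{n-1}}$, then $\mathcal H^V\prec_{\Sigma_n}\mathcal H^{V[G]}$.*

*(2) If $\mathsf{MP}$ holds in both $V$ and $V[G]$, then $\mathcal H^V\prec\mathcal H^{V[G]}$.*

The case $n=2$ is Theorem 1.1(a) with a weaker hypothesis. Indeed, (a) implies $\mathsf{MP}_{\Pi_2}$, and the converse fails [FGP, Theorem 3.8 and Proposition 2.10]. We complement the Main Theorem in four ways.

- **The exact hypothesis.** We isolate a principle $\mathsf{EC}_n$ that is equivalent to absoluteness at level $n$ whenever suitable extensions exist (Theorem 2.3).
- **Laver-genericity.** In Theorem 1.1(b), neither tightness nor any closure of the target model is needed (Theorem 4.1).
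- **Optimality.** For proper and semiproper posets, neither hypothesis of Theorem 1.2(1) can be lowered by a level, and the conclusion cannot be raised (Theorem 5.5). In particular, $\mathsf{RcA}^+_{\Sigma_2}$ alone, which is how the abstract of [FGP] summarizes (a), does not suffice. We also find the consistency strength of $\mathsf{EC}_n$ for these classes (Theorem 5.4).
- **The Ground Axiom.** Hypothesis (b) is consistent with the Ground Axiom for $\sigma$-closed, proper, semiproper and stationary preserving posets (Corollary 6.3). This answers [FGP, Problem 6.6] negatively for these classes.

Full elementarity was known under other hypotheses. Audrito and Viale [AV] derive it from iterated resurrection axioms, which for proper posets have greater consistency strength than $\mathsf{MP}$ (see [HJ]). For stationary preserving posets it follows from $\mathsf{MM}^{++}$ and large cardinals, through Woodin's axiom $(*)$ [AS]. The necessary Maximality Principles, which demand $\mathsf{MP}$ in every extension, yield absoluteness by a related induction on quantifiers [Ha, Fs].

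The translation in Section 2 is Robinson's infinite forcing [Ro], which Venturi [Ve] applied to the generic multiverse. The principles $\mathsf{EC}_n$ are modelled on the hierarchy of existentially closed structures in [HW]. Gappo and Lietz [GL] computed the consistency strength of the fragments of $\mathsf{MP}$, and Section 3 uses their device of bounding quantifiers by a definable set.

## 2. A hierarchy of absoluteness principles

Since $\mathcal H$ is closed under pairs, we may assume that formulas to be evaluated in $\mathcal H$ consist of alternating single quantifiers followed by a bounded formula. For such $\varphi$ define $\varphi^\dagger$ by
$$\delta^\dagger=\delta\ \ (\delta\text{ bounded}),\qquad(\exists x\,\psi)^\dagger=\Diamond\,\exists x\in\mathcal H\ \psi^\dagger,\qquad(\forall x\,\psi)^\dagger=\Box\,\forall x\in\mathcal H\ \psi^\dagger .$$
An occurrence of $\mathcal H$ after a modal operator refers to the extension. With negations pushed inward, $(\neg\varphi)^\dagger$ is equivalent to $\neg\varphi^\dagger$. By iterability,

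$$\text{if }\psi\text{ is }\Pi_k\ (k\ge0),\text{ then }\psi^\dagger(\bar a)\text{ implies }\Box\psi^\dagger(\bar a).\tag{2.1}$$

We consider the following principle.

$\mathsf{EC}_n$: For $1\le k\le n$, every $\Sigma_k$-formula $\varphi$ and all $\bar a\in\mathcal H$, if $\varphi^\dagger(\bar a)$, then $\mathcal H\models\varphi(\bar a)$.

Treating the code of the bounded matrix as one more parameter, we read $\mathsf{EC}_n$ as a single statement. The principle $\mathsf{EC}_0$ is vacuous, and $\mathsf{EC}_1$ is $\mathsf{BFA}$ by Bagaria's theorem.

**Lemma 2.1.** *Assume $\mathsf{EC}_n$. If $\varphi$ is $\Sigma_k$ or $\Pi_k$ with $k\le n$, and $\bar a\in\mathcal H$, then $\varphi^\dagger(\bar a)$ holds if and only if $\mathcal H\models\varphi(\bar a)$.*

**Proof.** We use induction on $k$, the case $k=0$ being clear. By duality it suffices to treat a $\Sigma_k$-formula $\varphi=\exists x\,\psi$. One direction is $\mathsf{EC}_n$. For the other, suppose $\mathcal H\models\psi(\bar a,b)$. Then $\psi^\dagger(\bar a,b)$ holds by the induction hypothesis, so the trivial poset witnesses $\varphi^\dagger(\bar a)$. ∎

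**Theorem 2.2.** *Let $n\ge1$. If $V\models\mathsf{EC}_n$ and $U$ is a $\mathcal P$-extension satisfying $\mathsf{EC}_{n-1}$, then $\mathcal H^V\prec_{\Sigma_n}\mathcal H^U$.*

**Proof.** Let $\psi$ be $\Pi_{n-1}$ and let $\bar a\in\mathcal H^V$.

Suppose $\mathcal H^V\models\psi(\bar a,b)$. By Lemma 2.1, $\psi^\dagger(\bar a,b)$ holds in $V$, and by (2.1) it holds in $U$. Lemma 2.1, applied in $U$, gives $\mathcal H^U\models\psi(\bar a,b)$.

Suppose $\mathcal H^U\models\psi(\bar a,b)$ for some $b\in\mathcal H^U$. Then $\psi^\dagger(\bar a,b)$ holds in $U$, so $(\exists x\,\psi)^\dagger(\bar a)$ holds in $V$. By $\mathsf{EC}_n$, we get $\mathcal H^V\models\exists x\,\psi(\bar a,x)$. ∎

The converse holds as soon as there are enough extensions for the conclusion to have content.

**Theorem 2.3.** *Let $n\ge1$.*

*(1) Assume $\Box\Diamond\mathsf{EC}_{n-1}$. Then $\mathsf{EC}_n$ holds if and only if $\mathcal H^V\prec_{\Sigma_n}\mathcal H^U$ for every $\mathcal P$-extension $U$ satisfying $\mathsf{EC}_{n-1}$.*

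*(2) Let $T$ be a sentence such that $\Box\Diamond T$. Suppose that $\mathcal H^U\prec_{\Sigma_n}\mathcal H^{U'}$ whenever $U$ is a $\mathcal P$-extension of $V$, $U'$ is a $\mathcal P$-extension of $U$, and both satisfy $T$. Then $\Box(T\to\mathsf{EC}_n)$.*

**Proof.** (1): One direction is Theorem 2.2. For the other, let $\varphi=\exists x\,\psi$ be $\Sigma_k$ with $k\le n$, and assume $\varphi^\dagger(\bar a)$. Some $\mathcal P$-extension has $b\in\mathcal H$ with $\psi^\dagger(\bar a,b)$. Pass to a further $\mathcal P$-extension $U\models\mathsf{EC}_{n-1}$. By (2.1) and Lemma 2.1, $\mathcal H^U\models\psi(\bar a,b)$. Hence $\mathcal H^V\models\varphi(\bar a)$.

(2): We prove $\Box(T\to\mathsf{EC}_k)$ by induction on $k\le n$. Run the argument of (1) over a $\mathcal P$-extension satisfying $T$, and choose the last extension to satisfy $T$. It satisfies $\mathsf{EC}_{k-1}$ by the induction hypothesis, which is all the argument needs. ∎

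Thus $\mathsf{EC}_n$ follows from every axiom that can always be forced and that makes the $\Sigma_n$-theory of $\mathcal H$ invariant in this sense.

## 3. Generic absoluteness under Maximality Principles and Recurrence Axioms

Recall that the forcing relation for $\Sigma_k$-formulas is $\Sigma_k$ for $k\ge1$. Hence, if $\mathcal P$ is $\Sigma_2$-definable and $k\ge2$, then $\Sigma_k$ is closed under $\Diamond$ and $\Pi_k$ is closed under $\Box$.

**Lemma 3.1.** *If $\mathcal P$ is $\Sigma_2$-definable and $\varphi$ is $\Sigma_k$ with $k\ge1$, then $\varphi^\dagger$ is $\Sigma_{k+1}$.*

**Proof.** Let $\varphi=\exists x\,\psi$. The formula $\psi^\dagger$ is $\Pi_k$. This is trivial for $k=1$, and follows by induction and duality for $k>1$. So $\exists x\in\mathcal H\ \psi^\dagger$ is $\Sigma_{k+1}$, and so is $\varphi^\dagger$. ∎

**Theorem 3.2.** *Let $n\ge1$, and if $n\ge3$ assume that $\mathcal P$ is $\Sigma_2$-definable. Then $\mathsf{MP}_{\Gamma_n}$ implies $\mathsf{EC}_n$. For arbitrary $\mathcal P$, $\mathsf{MP}$ implies every $\mathsf{EC}_n$.*

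**Proof.** We use induction on $n$. For $n=1$ both principles are $\mathsf{BFA}$. Let $n\ge2$. Since $\Gamma_{n-1}\subseteq\Gamma_n$, we have $\mathsf{EC}_{n-1}$.

Let $\varphi=\exists x\,\forall y\,\psi$, where $\psi$ is $\Sigma_{n-2}$, and assume $\varphi^\dagger(\bar a)$ for some $\bar a\in\mathcal H$. Consider
$$\chi(\bar a):\qquad\exists h\,\bigl(h=\mathcal H\ \wedge\ \exists x\in h\ \forall y\in h\ \psi^\dagger(\bar a,x,y)\bigr).$$
By $\varphi^\dagger(\bar a)$, some $\mathcal P$-extension has $b\in\mathcal H$ such that $\Box\,\forall y\in\mathcal H\ \psi^\dagger(\bar a,b,y)$. This $b$ witnesses $\chi(\bar a)$ in every further $\mathcal P$-extension. Thus $\Diamond\Box\chi(\bar a)$.

Next, $\chi$ belongs to $\Gamma_n$. If $n=2$, it says "$\mathcal H\models\varphi(\bar a)$", which is $\Delta_2$. If $n\ge3$, then $\psi^\dagger$ is $\Sigma_{n-1}$ by Lemma 3.1. By Collection, the two bounded quantifiers do not raise this complexity. Since $n-1\ge2$, neither does the clause $h=\mathcal H$.

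Hence $\chi(\bar a)$ holds, and Lemma 2.1 for $\psi$ turns it into $\mathcal H\models\varphi(\bar a)$. Under $\mathsf{MP}$ the complexity of $\chi$ plays no role. ∎

**Proof of Theorem 1.2.** Apply Theorem 3.2 in $V$ and in $V[G]$, and then Theorem 2.2. ∎

**Corollary 3.3.** *If $\mathcal P$ is $\Sigma_2$-definable and $n\ge2$, then*
$$\mathsf{RcA}^+_{\Pi_n}\ \Rightarrow\ \mathsf{MP}_{\Pi_n}\ \Rightarrow\ \mathsf{MP}_{\Gamma_n}\ \Rightarrow\ \mathsf{EC}_n .$$

**Proof.** The first implication is [FGP, Lemma 3.4]: if $\varphi$ is $\Pi_n$ and $\Diamond\Box\varphi(\bar a)$, apply Recurrence to the $\Pi_n$-formula $\Box\varphi$. The second holds because $\Gamma_n\subseteq\Pi_n$. The third is Theorem 3.2. ∎

At level $2$ we obtain an analogue of Bagaria's theorem.

**Corollary 3.4.** *Assume $\Box\Diamond\mathsf{BFA}$. The following are equivalent.*

*(a) $\mathsf{EC}_2$.*

*(b) $\mathcal H^V\prec_{\Sigma_2}\mathcal H^U$ for every $\mathcal P$-extension $U\models\mathsf{BFA}$.*

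*(c) The Maximality Principle holds for the formulas "$\mathcal H\models\varphi(\bar a)$" with $\varphi\in\Sigma_2$ and $\bar a\in\mathcal H$.*

**Proof.** (a)⇔(b) is Theorem 2.3(1). The proof of Theorem 3.2 for $n\le2$ needs only the instances in (c), so (c)⇒(a). For (b)⇒(c), pass to a $\mathcal P$-extension satisfying $\Box(\mathcal H\models\varphi(\bar a))$, then to a further one satisfying $\mathsf{BFA}$, and apply (b). ∎

## 4. Generic absoluteness under Laver-genericity

A cardinal $\kappa$ is *$\mathcal P$-Laver-generically supercompact* [FOS, FGP] if the following holds. For all $\lambda>\kappa$ and $\mathbb P\in\mathcal P$ there is a $\mathbb P$-name $\dot{\mathbb Q}$ for a member of $\mathcal P$ such that, for every $(V,\mathbb P*\dot{\mathbb Q})$-generic $H$ with $\mathbb P$-part $G$, there is in $V[H]$ an elementary embedding $j:V\to M$, with $M$ transitive, satisfying
$$\operatorname{crit}(j)=\kappa,\qquad j(\kappa)>\lambda,\qquad \mathbb P,\ G,\ H,\ j''\lambda\in M .$$

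For *superhuge* one requires $j''j(\kappa)\in M$. For *huge* one requires this and omits $\lambda$. The word *tightly* adds that $\mathbb P*\dot{\mathbb Q}$ is forcing equivalent to a poset of size at most $j(\kappa)$. As in [FGP], it is then identified with a poset on an ordinal $\le j(\kappa)$.

Let us say *$\mathcal P$-Laver-generically measurable* if we require only $\operatorname{crit}(j)=\kappa$ and $\mathbb P,G\in M$. All the notions above imply this one.

**Theorem 4.1.** *Suppose that $\kappa$ is $\mathcal P$-Laver-generically measurable. Then $\mathsf{EC}_2$ holds for $\mathcal H=\mathcal H(\mu^+)$, for every infinite $\mu<\kappa$. Hence the conclusion of Theorem 1.1 holds.*

The argument refines those of [Vi] and [FGP]. Since $\Pi_1$-statements pass down to $M$, no agreement between $M$ and $V[H]$ is needed.

**Proof.** Let $\varphi=\exists x\,\psi$ with $\psi$ bounded or $\Pi_1$, and assume $\varphi^\dagger(\bar a)$, where $\bar a\in\mathcal H$. Choose $\mathbb P\in\mathcal P$ and a name $\dot b$ such that $\mathbb P$ forces $\dot b\in\mathcal H$ and $\psi^\dagger(\bar a,\dot b)$. Let $\dot c$ name a subset of $\mu\times\mu$ that codes the transitive closure of $\{\dot b\}$, and put
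$$E=\{(z,p)\in(\mu\times\mu)\times\mathbb P: p\Vdash z\in\dot c\}.$$

Apply the hypothesis to the isomorphic copy $\mathbb P\times\{E\}$ of $\mathbb P$, obtaining $H$, $j$ and $M$. The transitive model $M$ contains this copy and its generic filter. So it contains $E$ and the corresponding filter $G\subseteq\mathbb P$. Hence $\dot c^G\in M$, and $b=\dot b^G$ belongs to $\mathcal H^M$.

As $V[H]$ is a $\mathcal P$-extension of $V[G]$, the statement $\psi^\dagger(\bar a,b)$ in $V[G]$ gives $\mathcal H^{V[H]}\models\psi(\bar a,b)$. By downward absoluteness, $\mathcal H^M\models\psi(\bar a,b)$. Finally, $j$ fixes $\mu$ and $\bar a$, so $\mathcal H^V\models\varphi(\bar a)$ by elementarity.

The last assertion follows from Theorem 2.2. ∎

## 5. Optimality and consistency strength

In this section $\mathcal P$ is the class of proper posets or the class of semiproper posets, and $\mathcal H=\mathcal H(\omega_2)$. Both classes are $\Sigma_2$-definable, and for both $\mathsf{BFA}$ implies $\mathsf{BPFA}$. A cardinal $\kappa$ is *$\Sigma_m$-correct* if $V_\kappa\prec_{\Sigma_m}V$. This is a $\Pi_m$-property, and it is preserved by forcing with posets in $V_\kappa$.

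### 5.1. Saving a quantifier

We show that under $\mathsf{BPFA}$ the $\Sigma_n$-theory of $\mathcal H$ contains the $\Sigma_{n+1}$-theory of $L_{\omega_2}$.

We use Jensen's global square ([Jn], see [FK]). Let $\mathrm{Sing}$ be the class of limit ordinals that are singular in $L$. For $\beta\in\mathrm{Sing}$ there is a club $C_\beta\subseteq\beta$ of order type less than $\beta$, such that every limit point $\gamma<\beta$ of $C_\beta$ lies in $\mathrm{Sing}$ and satisfies $C_\gamma=C_\beta\cap\gamma$. The set $C_\beta$ is defined uniformly from the first level of $L$ over which $\beta$ is singularized, so "$\beta\in\mathrm{Sing}$ and $c=C_\beta$" is $\Sigma_1$.

Write $\gamma\lhd\beta$ if $\gamma<\beta$ is a limit point of $C_\beta$. This is a tree order. The next lemma is essentially Todorčević's argument [To] for the lower bound of Goldstern and Shelah [GS].

**Lemma 5.1.** *There is a $\Sigma_1$-formula $\sigma(\theta,w)$ such that:*

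*(1) If $\sigma(\theta,\omega_1)$, then $\theta$ is an uncountable cardinal of $L$.*

*(2) If $0^\#$ does not exist, then for arbitrarily large $\theta$ some proper poset forces $\sigma(\theta,\omega_1)$.*

**Proof.** Let $\sigma(\theta,w)$ say that there are a club $D\subseteq\theta$ of order type $w$ with $D\subseteq\mathrm{Sing}$, and a function $f:D\to\omega$ such that $f(\gamma)\ne f(\beta)$ whenever $\gamma\lhd\beta$ are in $D$. This is $\Sigma_1$, since we may include $\langle C_\beta:\beta\in D\rangle$ among the witnesses.

(1): The cofinality of $\theta$ is $\omega_1$. If $\theta\in\mathrm{Sing}$, then the limit points of $C_\theta$ lying in $D$ form an uncountable $\lhd$-chain. The function $f$ is injective on this chain, which is impossible. So $\theta$ is regular in $L$.

(2): Let $\nu$ be a singular cardinal and $\theta=\nu^+$. By the Covering Lemma, $\theta=(\nu^+)^L$. So all limit ordinals between $\nu$ and $\theta$ lie in $\mathrm{Sing}$.

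Call a club $C\subseteq\theta$ a *thread* if every limit point $\gamma<\theta$ of $C$ is in $\mathrm{Sing}$ and satisfies $C\cap\gamma=C_\gamma$. There is no thread in $V$. Indeed, $\theta$ is regular, so a club $C$ has a limit point $\gamma$ with $\operatorname{otp}(C\cap\gamma)=\gamma$.

Nor does $\operatorname{Col}(\omega_1,\theta)$ add a thread. Suppose $p$ forces that $\dot C$ is one. Since $p$ does not decide $\dot C$, there are $\xi$ and $p_0,q_0\le p$ with $p_0\Vdash\xi\in\dot C$ and $q_0\Vdash\xi\notin\dot C$. Build descending sequences $(p_i)$ and $(q_i)$, and ordinals $\xi<\xi_0<\eta_0<\xi_1<\cdots$, such that
$$p_{i+1}\Vdash\xi_i\in\dot C,\qquad q_{i+1}\Vdash\eta_i\in\dot C.$$
Let $\gamma=\sup_i\xi_i<\theta$. Lower bounds of the two sequences both force $\dot C\cap\gamma=C_\gamma$. Hence $\xi\in C_\gamma$ and $\xi\notin C_\gamma$, a contradiction.

After the collapse, choose a club $D\subseteq\theta$ of order type $\omega_1$ that consists of limit ordinals above $\nu$. The tree $(D,\lhd)$ has no uncountable chain $B$, since $\bigcup_{\beta\in B}C_\beta$ would be a thread. By [BMR], a ccc poset adds the required $f$. The two-step iteration is proper. ∎

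Put $x^\circ=x$ if $x$ is an ordinal, and $x^\circ=0$ otherwise.

**Lemma 5.2.** *Let $n\ge1$. For every $\Sigma_{n+1}$-formula $\varphi(\bar x)$ there is a $\Sigma_n$-formula $\hat\varphi(\bar x,w)$ such that ZFC + "$0^\#$ does not exist" proves the following for all $\bar a\in\mathcal H$.*

*(1) $\hat\varphi^\dagger(\bar a,\omega_1)$ holds if and only if $L\models\varphi(\bar a^\circ)$.*

*(2) Under $\mathsf{BPFA}$, $\mathcal H\models\hat\varphi(\bar a,\omega_1)$ if and only if $L_{\omega_2}\models\varphi(\bar a^\circ)$.*

**Proof.** For $n=1$, let $\hat\varphi(\bar x,w)$ say that there is $\theta>\bar x^\circ$ with $\sigma(\theta,w)$ and $L_\theta\models\varphi(\bar x^\circ)$.

For uncountable $L$-cardinals $\theta$ we have $L_\theta\prec_{\Sigma_1}L$. So $\varphi(\bar a^\circ)$ passes upward from such an $L_\theta$ to $L$. Conversely, if it holds in $L$, then it holds in all sufficiently large such $L_\theta$. As $\mathcal P$ preserves $\omega_1$, (1) follows from Lemma 5.1.

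Under $\mathsf{BPFA}$, Lemma 5.1(2) and Bagaria's theorem show that $\mathcal H\models\sigma(\theta,\omega_1)$ for unboundedly many $\theta<\omega_2$. The same reasoning, with $L_{\omega_2}$ in place of $L$, gives (2).

For $n\ge2$, write $\varphi=\exists y\,\neg\psi$ with $\psi\in\Sigma_n$. The canonical enumeration of $L$ is $\Sigma_1$ and maps $\omega_2$ onto $L_{\omega_2}$. So we may assume that $y$ ranges over ordinals. Put $\hat\varphi=\exists y\,\neg\hat\psi$.

Clause (2) is immediate from the induction hypothesis. For (1), apply the induction hypothesis in $\mathcal P$-extensions. It shows that $\hat\varphi^\dagger(\bar a,\omega_1)$ is equivalent to
$$\Diamond\,\exists y\in\mathcal H\ \bigl(L\models\neg\psi(\bar a^\circ,y^\circ)\bigr).$$
This is equivalent to $L\models\varphi(\bar a^\circ)$, because $\operatorname{Col}(\omega_1,\alpha)$ puts any given ordinal $\alpha$ into $\mathcal H$. ∎

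### 5.2. The models

The following construction is standard (see [SV, As, Ha, GL]).

**Lemma 5.3.** *Let $m\ge2$ and let $\kappa$ be regular and $\Sigma_m$-correct. Then a poset in $\mathcal P$ of size $\kappa$ forces $\kappa=\omega_2$ and $\mathsf{RcA}^+_{\Sigma_m}$.*

**Proof.** The cardinal $\kappa$ is inaccessible. Iterate for $\kappa$ steps with countable support, or with revised countable support in the semiproper case. At odd stages $\alpha$, collapse $2^{|\mathbb P_\alpha|}$ to $\aleph_1$. At even stages, a bookkeeping lists cofinally often each pair of a $\Sigma_m$-formula $\varphi$ and a name $\dot a\in V_\kappa$. If in $V[G_\alpha]$ some poset in $\mathcal P$ of rank below $\kappa$ forces $\varphi(a)$, force with one.

By the iteration theorems [Sh], the iteration and its tails belong to $\mathcal P$. The iteration is $\kappa$-cc and forces $\kappa=\omega_2$.

Suppose that $V[G]\models\Diamond\varphi(a)$, with $a\in\mathcal H^{V[G]}$. By the chain condition, $a$ has a name in $V_\kappa$ for some initial segment of the iteration. Let $\alpha$ be a later stage at which this pair is treated. The $\Sigma_m$-statement $\Diamond\varphi(a)$ holds in $V[G_\alpha]$, where $\kappa$ is still $\Sigma_m$-correct. So it has a witness of rank below $\kappa$. Hence $V[G_{\alpha+1}]\models\varphi(a)$, and $V[G]$ is a $\mathcal P$-extension of this model. ∎

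By Corollary 3.3 for $m\ge3$, and trivially for $m=2$,

$$\mathsf{RcA}^+_{\Sigma_m}\text{ implies }\mathsf{MP}_{\Gamma_{m-1}}\text{ and }\mathsf{MP}_{\Pi_{m-1}}.\tag{5.1}$$

**Theorem 5.4.** *For $n\ge1$, $\mathsf{EC}_n$ implies $L_{\omega_2}\prec_{\Sigma_{n+1}}L$. Consequently, $\mathsf{EC}_n$ is equiconsistent with a regular $\Sigma_{n+1}$-correct cardinal.*

**Proof.** If $0^\#$ exists, then $L_{\omega_2}\prec L$. Otherwise combine Lemmas 2.1 and 5.2. Ordinal parameters suffice, by the canonical enumeration of $L$. It follows that $\omega_2^V$ is regular and $\Sigma_{n+1}$-correct in $L$. The other direction follows from Lemma 5.3, (5.1) and Theorem 3.2. ∎

The case $n=1$ is the theorem of [GS]. Gappo and Lietz [GL] derive the same lower bound from $\mathsf{MP}_{\Pi_n}$ for $n\ge2$. By Theorems 2.3 and 5.4, this strength is already carried by the absoluteness statement, provided that $\Box\Diamond\mathsf{EC}_{n-1}$ holds.

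**Theorem 5.5.** *Let $2\le n<m$. Assume $V=L$ and that there are two regular $\Sigma_m$-correct cardinals. For each of the following there are a $\mathcal P$-extension $U$ of $V$ and a $\mathcal P$-extension $U'$ of $U$ as described.*

*(1) $U\models\mathsf{RcA}^+_{\Sigma_n}$ and $U'\models\mathsf{RcA}^+_{\Sigma_m}$, but $\mathcal H^U\not\prec_{\Sigma_n}\mathcal H^{U'}$.*

*(2) $U\models\mathsf{RcA}^+_{\Sigma_m}$ and $U'\models\mathsf{RcA}^+_{\Sigma_n}$, but $\mathcal H^U\not\prec_{\Sigma_{n+1}}\mathcal H^{U'}$.*

**Proof.** Let $\rho(\gamma)$ be the $\Pi_n$-formula "$\gamma$ is regular and $\Sigma_n$-correct". In each case we choose $\kappa_0<\kappa_1$ satisfying $\rho$. We apply Lemma 5.3 first to $\kappa_0$ and then to $\kappa_1$, at the stated levels, to obtain $U$ and $U'$.

Both models satisfy $\mathsf{BPFA}$, and their values of $\omega_2$ are $\kappa_0$ and $\kappa_1$. Both $L_{\kappa_0}$ and $L_{\kappa_1}$ evaluate $\rho$ correctly. By Lemma 5.2(2), it suffices to find a sentence true in $L_{\kappa_1}$ and false in $L_{\kappa_0}$, which is $\Sigma_{n+1}$ for (1) and $\Sigma_{n+2}$ for (2).

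(1): Let $\kappa_0$ be least with $\rho(\kappa_0)$, and let $\kappa_1>\kappa_0$ be regular and $\Sigma_m$-correct. The sentence $\exists\gamma\,\rho(\gamma)$ works.

(2): Let $\kappa_0$ be the least regular $\Sigma_m$-correct cardinal, and let $\kappa_1>\kappa_0$ be least with $\rho(\kappa_1)$. The $\Sigma_{n+2}$-sentence $\exists\alpha\,\forall\gamma>\alpha\ \neg\rho(\gamma)$ holds in $L_{\kappa_1}$.

It fails in $L_{\kappa_0}$. Indeed, for $\alpha<\kappa_0$ the $\Sigma_{n+1}$-statement $\exists\gamma>\alpha\ \rho(\gamma)$ is true in $L$, and it reflects to $L_{\kappa_0}$ because $m\ge n+1$. ∎

In view of (5.1), and since $m$ is arbitrary, this has three consequences for Theorem 1.2(1).

- By (1), the hypothesis on $V$ cannot be lowered to $\mathsf{MP}_{\Gamma_{n-1}}$, $\mathsf{MP}_{\Pi_{n-1}}$ or $\mathsf{RcA}^+_{\Sigma_n}$.
- By (2), the conclusion cannot be raised to $\Sigma_{n+1}$.
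- By (2) for $n-1$, when $n\ge3$, the hypothesis on $V[G]$ cannot be lowered to $\mathsf{MP}_{\Gamma_{n-2}}$ or $\mathsf{MP}_{\Pi_{n-2}}$.

For $n=2$ the hypothesis on $V[G]$ cannot be dropped, as one sees by forcing CH [FGP, Section 1].

## 6. Compatibility of Laver-genericity with the Ground Axiom

The Ground Axiom $\mathsf{GA}$ says that $V$ is not a nontrivial set-generic extension of an inner model [Re]. For the usual classes, a tightly Laver-generically ultrahuge cardinal refutes $\mathsf{GA}$ [FGP, Theorem 2.14]. The cases of huge and supercompact cardinals are left open in [FGP, Section 6.2].

Here $\mathcal P$ is the class of $\sigma$-closed (up to forcing equivalence), proper, semiproper or stationary preserving posets. Each of these classes contains all $\sigma$-closed posets. Each is also *local*: if $\gamma=\beth_\gamma$ and $\mathbb P\in V_\gamma$, then whether $\mathbb P\in\mathcal P$ depends only on $V_\gamma$. A poset is *$\nu$-directed closed* if its directed subsets of size less than $\nu$ have lower bounds.

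**Theorem 6.1.** *Suppose that $\kappa$ is tightly $\mathcal P$-Laver-generically superhuge and that $2^\nu=\nu^+$ for all $\nu\ge\kappa$. Then there is a class-generic extension satisfying $\mathsf{ZFC}+\mathsf{GA}$ in which $\kappa$ remains tightly $\mathcal P$-Laver-generically superhuge.*

We use Reitz's coding into the continuum function, but at very sparse stages. The coding below $j(\kappa)$ is handled by the next lemma, and the rest is too closed to affect the ultrapower.

**Lemma 6.2.** *Assume $2^\nu=\nu^+$ for all $\nu\ge\kappa$. Let $H$ be generic for a poset on an ordinal $\le\delta$. In $V[H]$, let $j:V\to M$ have critical point $\kappa$, with $j(\kappa)=\delta$ and $H,j''\delta\in M$. Let $\mathbb K\in V$ be $\kappa^+$-directed closed and of size $\le\delta$, and let $g\in V[H]$ be $(V,\mathbb K)$-generic.*

*Then $V[H]$ contains a $V[g]$-ultrafilter, on a set $Z\in V$ of size $\delta$, whose ultrapower $j^*:V[g]\to M^*$ is well-founded and satisfies*
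$$\operatorname{crit}(j^*)=\kappa,\qquad j^*(\kappa)=\delta,\qquad j^*{}''\delta\in M^*,\qquad\mathcal H(\delta^+)^{V[H]}\subseteq M^*.$$

**Proof.** Every $A\subseteq\delta$ in $V$ belongs to $M$, since $A=\{\xi<\delta:j(\xi)\in j(A)\}$. As $\delta$ is regular in $M$, it is regular in $V$. So the set $Z=[\delta]^\kappa\times\wp(\kappa)$ has size $\delta$ in $V$. The point $s=(j''\delta,H)$ lies in $j(Z)$.

The hull $\{j(f)(s):f\in V,\ \operatorname{dom}f=Z\}$ is elementary in $M$. It contains each $\xi\le\delta$, as $\xi$ is the order type of $j''\delta\cap j(\xi)$. Collapsing the hull therefore preserves our assumptions on $j$, and we may assume that the hull is $M$.

*Claim. $M$ is closed under $\delta$-sequences in $V[H]$.*

Consider a sequence $\langle j(f_\xi)(s):\xi<\delta\rangle$, and fix a name for $\langle f_\xi:\xi<\delta\rangle$. In $V$, let $I\subseteq\delta\times\delta$ consist of the pairs $(\xi,r)$ such that the condition $r$ decides $f_\xi$, and let $F(\xi,r)$ be the decided value. From $j(F)$ and $j''\delta$, the model $M$ computes $\langle j(F(\xi,r))(s):(\xi,r)\in I\rangle$. It recovers the given sequence by choosing, for each $\xi$, some $r\in H$ with $(\xi,r)\in I$. This proves the claim.

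In particular $\mathcal H(\delta^+)^{V[H]}\subseteq M$. In $M$, the poset $j(\mathbb K)$ is $(\delta^+)^M$-directed closed. By the claim, each of its directed subsets of size $\le\delta$ in $V[H]$ has a lower bound. This applies to $j''g$.

Every dense subset of $j(\mathbb K)$ in $M$ has the form $j(f)(s)$ with $f:Z\to\wp(\mathbb K)$. In $V$ there are at most $2^\delta=\delta^+$ such functions. Working in $V[H]$, build a descending sequence of length $(\delta^+)^V$ that starts below $j''g$ and meets all these dense sets. It generates an $M$-generic filter $g^*\supseteq j''g$.

Thus $j$ lifts to $j^*:V[g]\to M^*=M[g^*]$. Each element of $M^*$ has the form $j^*(f)(s)$ with $f\in V[g]$. So $j^*$ is the ultrapower by $\{X\in\wp(Z)^{V[g]}:s\in j^*(X)\}$. ∎

**Proof of Theorem 6.1.** For $\mathbb P\in\mathcal P$ and $\lambda>\kappa$, the hypothesis provides a name $\dot{\mathbb Q}$. The existence of the required embedding is a first-order statement [FS]. So there is an ordinal $\beta$ such that $\mathbb P*\dot{\mathbb Q}$ forces that some such embedding has $j(\kappa)<\beta$.

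Call $\gamma>\kappa$ *closed* if $\gamma=\beth_\gamma$ and such $\dot{\mathbb Q}$ and $\beta$ can be found in $V_\gamma$ whenever $\mathbb P,\lambda\in V_\gamma$. The closed cardinals form a proper class.

*The iteration.* Define $\langle\mathbb K_\alpha:\alpha\in\mathrm{On}\rangle$, taking inverse limits at all limit stages. Let $\gamma_\alpha$ be the least closed cardinal of $V$ above all earlier $\gamma_\xi$ such that $\mathbb K_\alpha\in V_{\gamma_\alpha}$.

Write $\gamma=\gamma_\alpha$ and work in the extension by $\mathbb K_\alpha$. There $\gamma=\beth_\gamma$, and GCH holds from $\gamma$ on. For $A\subseteq\gamma$, let $\mathbb C_A$ be the Easton product of the posets $\operatorname{Add}(\gamma^{+\xi+1},\gamma^{+\xi+3})$ for $\xi\in A$. By Easton's theorem, it preserves cardinals and forces

$$A=\{\xi<\gamma:2^{\gamma^{+\xi+1}}>\gamma^{+\xi+2}\}.\tag{6.1}$$

The $\alpha$-th iterand is the lottery sum of the posets $\mathbb C_A$ for those $A\subseteq\gamma$ with $V_\gamma\subseteq L[A]$. It is $\gamma^+$-directed closed.

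Let $K$ be generic for the class iteration, and let $K_\alpha$ be its restriction to $\mathbb K_\alpha$. The tail from stage $\alpha$ is $\gamma_\alpha^+$-closed. Hence $V[K]\models\mathsf{ZFC}$ (see [Re]), and

$$V[K]\text{ has no new }\gamma_\alpha\text{-sequences of elements of }V[K_\alpha].\tag{6.2}$$

In particular, the two models have the same $V_{\gamma_\alpha}$. Also, (6.1) remains true in $V[K]$ for the set $A_\alpha$ chosen at stage $\alpha$.

*$\mathsf{GA}$ holds in $V[K]$.* Suppose that $V[K]$ is a set-generic extension of $W$. For all large $\alpha$, the two models have the same cardinals and the same continuum function above $\gamma_\alpha$. By (6.1), $A_\alpha\in W$, and so $V_{\gamma_\alpha}^{V[K]}\subseteq W$. Hence $W=V[K]$.

*Laver-genericity holds in $V[K]$.* Let $\mathbb P\in\mathcal P^{V[K]}$ and $\lambda>\kappa$. Choose $\alpha$ such that $\mathbb P$ and $\lambda$ have rank below $\gamma=\gamma_\alpha$, and put $g=K_\alpha$. By locality, $\mathbb P\in\mathcal P^{V[g]}$. Choose a name $\dot{\mathbb P}\in V_\gamma$ for $\mathbb P$ that is forced to be in $\mathcal P$.

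As $\mathbb K_\alpha$ is $\sigma$-closed, $\mathbb K_\alpha*\dot{\mathbb P}$ belongs to $\mathcal P\cap V_\gamma$. Increase $\lambda$, staying below $\gamma$, so that $\mathbb K_\alpha*\dot{\mathbb P}\in\mathcal H(\lambda)$. Since $\gamma$ is closed, we obtain $\dot{\mathbb Q}\in V_\gamma$ for $\mathbb K_\alpha*\dot{\mathbb P}$ and $\lambda$.

Let $\dot{\mathbb Q}'$ be the resulting $\mathbb P$-name in $V[g]$. After forcing with $\mathbb P$, the models $V[g]$ and $V[K]$ still have the same $V_\gamma$. By locality, $\mathbb P$ forces $\dot{\mathbb Q}'\in\mathcal P$ over $V[K]$.

Let $H'$ be $(V[K],\mathbb P*\dot{\mathbb Q}')$-generic. Then $H=g*H'$ is $V$-generic for $\mathbb K_\alpha*\dot{\mathbb P}*\dot{\mathbb Q}$. So $V[H]$ has an embedding $j$ as in Lemma 6.2, with $\lambda<\delta=j(\kappa)<\gamma$. Apply the lemma to $\mathbb K_\alpha$ and $g$.

By (6.2), the resulting ultrafilter measures all subsets of $Z$ in $V[K]$. Moreover, every function from $Z$ to $V[g]$ that lies in $V[K]$ is already in $V[g]$. Hence the ultrapower of $V[g]$ is a transitive part of the ultrapower of $V[K]$, and contains all its ordinals. The latter is therefore well-founded. It gives, in $V[K][H']$, an embedding $\hat\jmath:V[K]\to\hat M$ that extends $j^*$, with $M^*\subseteq\hat M$.

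Now $\operatorname{crit}(\hat\jmath)=\kappa$, $\hat\jmath(\kappa)=\delta>\lambda$ and $\hat\jmath''\delta\in\hat M$. The poset $\mathbb P*\dot{\mathbb Q}'$ is equivalent to a quotient of a poset of size $\le\delta$, which gives tightness. Finally, $\mathbb P$, $H'$ and the $\mathbb P$-part of $H'$ lie in $\mathcal H(\delta^+)^{V[H]}\subseteq\hat M$. ∎

**Corollary 6.3.** *Suppose that $\mathsf{ZFC}+\mathsf{GCH}$ is consistent with a superhuge cardinal. Then $\mathsf{GA}$ is consistent with a tightly $\mathcal P$-Laver-generically superhuge cardinal. In particular, it is consistent with a tightly $\mathcal P$-Laver-generically supercompact cardinal, and with hypothesis (b) of Theorem 1.1.*

**Proof.** Assume GCH and let $\kappa$ be superhuge. By Theorem 6.1, it suffices to make $\kappa$ tightly $\mathcal P$-Laver-generically superhuge by a poset of size $\kappa$. We use a lottery version of the construction in [FOS, Theorem 5.2]. Suppose first that $\mathcal P$ is not the class of stationary preserving posets.

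Call $\delta$ a *target* of $\alpha$ if some huge embedding has critical point $\alpha$ and sends it to $\delta$. For $\alpha<\kappa$, let $f(\alpha)$ be the supremum of the targets of $\alpha$ below $\kappa$ if this is less than $\kappa$, and let $f(\alpha)=0$ otherwise. Define $\mathbb P_\kappa$ as in Lemma 5.3, but at even stages $\alpha$ use the lottery sum of the trivial poset and all posets in $\mathcal P$ of rank below $f(\alpha)$. Let $G$ be generic.

Given $\mathbb P\in\mathcal P^{V[G]}$ and $\lambda$ above $\kappa$ and the rank of $\mathbb P$, let $j:V\to M$ be a huge embedding whose target $\delta$ is the second target of $\kappa$ above $\lambda$. As $V_{\delta+1}\subseteq M$, the value $j(f)(\kappa)$ is the first target above $\lambda$. By locality, $j(\mathbb P_\kappa)$ is, in $V$, an iteration of members of $\mathcal P$. It has size $\delta$ and begins with $\mathbb P_\kappa$.

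Below the condition that chooses $\mathbb P$ at stage $\kappa$, the quotient $j(\mathbb P_\kappa)/G$ has the form $\mathbb P*\dot{\mathbb Q}$, with $\dot{\mathbb Q}$ forced to be in $\mathcal P$. For any generic $H$ on it, $j$ lifts to an embedding $V[G]\to M[G][H]$ with the required properties.

For stationary preserving posets, use the model for semiproper posets. It satisfies the Semiproper Forcing Axiom [FGP, Proposition 5.5], so every stationary preserving poset in it is semiproper [Sh]. The same witnesses therefore work.

For the last assertion, recall that Laver-generic supercompactness implies $\mathsf{BFA}_{<\kappa}(\mathcal P)$, for instance by Theorem 4.1. ∎

## 7. Some more remarks and open questions

The failure of $\mathsf{RcA}^+_{\Sigma_n}$ in Theorem 5.5 depends on Lemma 5.1. For the other usual classes, the $\Sigma_2$ formulation in the abstract of [FGP] is correct, and it extends to all levels.

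**Proposition 7.1.** *Let $n\ge2$. Then $\mathsf{RcA}^+_{\Sigma_n}$ implies $\mathsf{EC}_n$ in each of the following cases:*

- *$\mathcal P$ is the class of ccc posets;*
- *$\mathcal P$ is the class of $\sigma$-closed posets and $\mathcal H=\mathcal H(\omega_2)$;*
- *$\mathcal P$ is the class of all posets and $\mathcal H=\mathcal H(\omega_1)$.*

**Proof.** For $\Sigma_1$-formulas $\varphi$ with parameters $\bar a\in\mathcal H$, the formula $\varphi^\dagger$ is $\Delta_2$. In the last two cases this holds because $\mathsf{BFA}$ is a theorem of ZFC.

In the ccc case, let $\nu=|\operatorname{trcl}(\bar a)|+\aleph_0$. If a ccc complete Boolean algebra forces $\varphi(\bar a)$, then it forces that some witness is coded by a subset of $\nu$. The complete subalgebra generated by a name for this subset has size at most $\nu^{\aleph_0}$, and it also forces $\varphi(\bar a)$. So the quantifier over posets can be bounded.

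As in Lemma 3.1, it follows that $\varphi^\dagger$ is $\Sigma_k$ for every $\Sigma_k$-formula $\varphi$ with $k\ge2$.

We now prove $\mathsf{EC}_k$ by induction on $k\le n$. Let $\varphi=\exists x\,\psi$ be $\Sigma_k$, and assume $\varphi^\dagger(\bar a)$. The statement "$\bar a\in\mathcal H$ and $\exists x\in\mathcal H\ \psi^\dagger(\bar a,x)$" is $\Sigma_n$ and can be forced. Hence it holds in an inner model of which $V$ is a $\mathcal P$-extension. By (2.1) it holds in $V$, and Lemma 2.1 gives $\mathcal H\models\varphi(\bar a)$. ∎

Two questions about the Ground Axiom remain. The proof of Theorem 6.1 absorbs the coding into a member of $\mathcal P$, so it does not apply to ccc posets.

**Problem 7.2.** Is a tightly ccc-Laver-generically supercompact cardinal consistent with $\mathsf{GA}$?

By Theorem 4.1 and Corollary 6.3, $\mathsf{EC}_2$ for proper posets is consistent with $\mathsf{GA}$.

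**Problem 7.3.** Is the same true of $\mathsf{EC}_3$?

By Theorem 3.2, it would suffice to make $\mathsf{MP}(\text{proper},\mathcal H(\omega_2))_{\Sigma_2}$ consistent with $\mathsf{GA}$. A parameter-free form of this question, for all posets, is asked in [GL].
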